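\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\def\bV{{\bf V}}
\def\bE{{\bf E}}
\def\br{{\bf r}}
\def\Div{\operatorname{div}}

\begin{document}

\title[Blow-up for the radial Euler-Poisson equations]{A short proof of blow-up for radially symmetric solutions of the repulsive Euler-Poisson equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given that radially symmetric solutions of the repulsive Euler-Poisson equations with a constant positive background blow up in dimensions $d\ge 2$, $d\ne 4$, unless they are simple waves. It rests on one identity, which shows that different phase curves have different periods. The original formulation of this theorem also asserts that globally smooth solutions tend to affine ones. That assertion is false: such solutions are periodic in time and need not be affine.
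\end{abstract}

\maketitle

\section{Introduction}

We consider the repulsive Euler-Poisson equations with unit background,
\begin{equation*}
n_t+\Div(n\bV)=0,\qquad \bV_t+(\bV\cdot\nabla)\bV=\nabla\Phi,\qquad \Delta\Phi=n-1,
\end{equation*}
in ${\mathbb R}^d$, $d\ge2$. They describe electrostatic oscillations of a cold plasma with electron density $n$, velocity $\bV$ and electric field $\bE=-\nabla\Phi$. For radially symmetric motions they are written as in \cite{R}:
\begin{equation}\label{VE}
\bV_t+(\bV\cdot\nabla)\bV=-\bE,\qquad \bE_t+\bV\Div\bE=\bV,\qquad n=1-\Div\bE .
\end{equation}
Here $\bV=F(t,r)\br$ and $\bE=G(t,r)\br$, where $\br$ is the position vector and $r=|\br|$. Thus \eqref{VE} means
\begin{equation}\label{PDE}
G_t+rFG_r=F(1-dG),\qquad F_t+rFF_r=-F^2-G,
\end{equation}
and the density is recovered from
\begin{equation}\label{mass}
n=1-dG-rG_r,\qquad\text{so that}\qquad \big(r^d(1-dG)\big)_r=d\,r^{d-1}n .
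\end{equation}
We prescribe the data
\begin{equation}\label{CD}
(G,F)|_{t=0}=(G_0,F_0)\in C^1([0,\infty)),\qquad n|_{t=0}>0 .
\end{equation}
By \eqref{mass}, they take values in the half-plane $\Pi=\{(G,F):\,G<1/d\}$.

A solution is \emph{smooth} on $[0,t_*)$ if $G,F\in C^1([0,t_*)\times[0,\infty))$. Below, $[0,t_*)$ is always the maximal such interval. The solution is \emph{globally smooth} if $t_*=\infty$. It \emph{blows up} if $t_*<\infty$ and $\sup_{{\mathbb R}^d}(|\nabla\bV|+|\nabla\bE|)\to\infty$ as $t\to t_*$. (Nothing is assumed at infinity, so data with unbounded derivatives may have $t_*=0$. We count this as blow-up, and Sec.~\ref{SD} exhibits a singularity at a finite point in this case too.)

\begin{defn}
A solution is affine if $\bV$ and $\bE$ are linear in $\br$ at each time. It is a simple wave if $F$ and $G$ are functionally dependent.
\end{defn}

For $d\ge2$, $d\ne4$, Theorem 1 of Rozanova \cite{R} makes two assertions:
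\begin{itemize}
\item[(A)] all data, with the possible exception of those of simple waves, lead to blow-up;
\item[(B)] a globally smooth solution that is not affine approaches an affine solution as $t\to\infty$, in $C^1$ on compact sets.
\end{itemize}
We prove (A) in full. Assertion (B) cannot be proved, because it is false in each of these dimensions (Proposition \ref{Ex}). We prove the correct description of the long-time behavior instead. On $\Pi$, put
\begin{equation}\label{H}
y=(1-dG)^{-1/d},\qquad U(y)=\frac1d\int_1^y(\eta-\eta^{1-d})\,d\eta,\qquad H=\frac12F^2y^2+U(y).
\end{equation}

\begin{theorem}\label{MT}
Let $d\ge2$, $d\ne4$, and $h(r)=H(G_0(r),F_0(r))$.
\begin{itemize}
\item[(i)] If $h$ is not constant, the solution of \eqref{PDE}, \eqref{CD} blows up in a finite time. If $h$ is constant, the solution is a simple wave, namely $H(G,F)\equiv h$.
\item[(ii)] A globally smooth solution is periodic in time. It approaches an affine solution as $t\to\infty$, even pointwise, only if it is itself affine.
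\end{itemize}
\end{theorem}

The function $H$ vanishes only at the origin. Hence, for instance, every nonzero compactly supported perturbation of the rest state blows up, however small it is.

Let us compare our argument with the earlier ones. The proof in \cite{R} uses Radon's lemma and Floquet theory, and it relies on numerical computation for large data. Carrillo and Shu \cite{CS} gave a rigorous treatment of the equivalent system with quadratic confinement, for compactly supported densities. They show by rational approximation that trajectories with different periods cross. Then they prove that the period is real analytic in the energy, in order to conclude that it is not constant on any interval. They also obtain an exact criterion for global smoothness and observe that global solutions are periodic. A brief derivation in \cite[Sec.~2]{R4} quotes the crossing lemma together with Sabatini's criterion for isochronous centers \cite{S}. That criterion concerns a neighborhood of the equilibrium, so analyticity of the period is again needed to reach all amplitudes.

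We keep the mechanism of \cite{CS}, which in plasma physics goes back to Dawson \cite{D}. The simplification is that the whole analysis of the period is replaced by the identity \eqref{key}, which holds at all amplitudes. No analyticity, asymptotic expansion or criterion for period functions is needed. The variable in \eqref{key} is adapted from Sabatini's method (Remark \ref{credit}). The crossing is obtained by differentiating the periodicity relation, a classical device that also appears in \cite[Sec.~2]{Ri}. We use only basic facts about ordinary differential equations.

\section{Solutions along characteristics}\label{S2}

On a characteristic $\dot r=Fr$, equations \eqref{PDE} become
\begin{equation}\label{GF}
\dot G=F(1-dG),\qquad \dot F=-F^2-G .
\end{equation}
For $y$ from \eqref{H} this gives $\dot y=Fy$ and $\ddot y=-Gy$. Thus the diffeomorphism $(G,F)\mapsto(y,Fy)$ of $\Pi$ onto $(0,\infty)\times{\mathbb R}$ turns \eqref{GF} into the oscillator
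\begin{equation}\label{osc}
\ddot y=-U'(y),
\end{equation}
whose energy is $H$.

The potential $U$ is strictly convex and has the minimum $U(1)=0$. Since $d\ge2$, it tends to $+\infty$ at both ends of $(0,\infty)$. So the level $H=0$ is the equilibrium, and each level $H=h>0$ is a single periodic orbit. On this orbit $y$ increases from $y_-<1$ to $y_+>1$ in half of the period $T(h)$, and then returns. Since $U'(y_\pm)\ne0$, the implicit function theorem shows that $T$ is smooth on $(0,\infty)$.

\begin{lem}\label{LT}
If $d\ge2$, $d\ne4$, then $T(h_1)\ne T(h_2)$ whenever $0<h_1<h_2$.
\end{lem}

\begin{proof}
On the half of the orbit $H=h$ where $F>0$, set
\begin{equation*}
s=\frac GF-cF,\qquad c=\frac{d-1}3 .
\end{equation*}
By \eqref{GF}, $\dot s=1-dG+(G/F^2+c)(F^2+G)$. Since $1-d+c=-2c$, this is
\begin{equation}\label{key}
\dot s=1-2cG+\frac{G^2}{F^2}+cF^2=1+s^2+\frac{(d-1)(4-d)}9\,F^2 .
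\end{equation}
The middle expression is positive, because $2cG<2c/d<1$. The half-orbit begins at a point with $F=0$, $G<0$, and ends at a point with $F=0$, $G>0$. Therefore $s$ increases along it from $-\infty$ to $+\infty$. So the half-orbit is the graph of a continuous function $F=f_h(s)>0$, $s\in{\mathbb R}$, and
\begin{equation}\label{T}
T(h)=2\int_{-\infty}^{\infty}\frac{ds}{1+s^2+\frac19(d-1)(4-d)\,f_h(s)^2}\,.
\end{equation}
The pair $(s,F)$ determines $G=sF+cF^2$, so the graphs of $f_{h_1}$ and $f_{h_2}$ do not meet. Hence one of them lies strictly above the other on the whole line. As $(d-1)(4-d)\ne0$, the two integrals \eqref{T} are different.
\end{proof}

For $d=4$, formula \eqref{T} gives $T\equiv2\pi$, which explains why this dimension is exceptional.

\begin{remark}\label{credit}
\rm The function $F$ solves the Li\'enard equation $\ddot F+(d+2)F\dot F+F+dF^3=0$, as noted in \cite{R4}. Up to sign, $s$ is the tangent of the polar angle in the coordinates introduced for such equations by Sabatini \cite{S}. The idea of comparing angular speeds on nested orbits is taken from there. Here the comparison works on all of $\Pi$, because $\dot s>0$.

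The statement of Lemma \ref{LT} is also known in another setting. After rescaling time, \eqref{osc} is Binet's equation for a power-law central force, and monotonicity of the corresponding apsidal angle is proved in \cite{Ro}. We use neither result.
\end{remark}

\section{The flow map and the derivatives}\label{S3}

The two lemmas of this section are the usual method of characteristics. For $a\ge0$, let $y(t,a)$ be the solution of \eqref{osc} that corresponds to the initial point $(G_0(a),F_0(a))$, and put
\begin{equation}\label{R}
R(t,a)=a\,\frac{y(t,a)}{y(0,a)} .
\end{equation}
This function is determined by the data alone, and it is $C^1$ on all of ${\mathbb R}\times[0,\infty)$.

\begin{lem}\label{LR}
For $t<t_*$, the characteristic issuing from $a$ is $r=R(t,a)$, and $R(t,\cdot)$ is an increasing bijection of $[0,\infty)$. In particular, the smooth solution is unique.
\end{lem}

\begin{proof}
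On this characteristic $(G,F)$ solves \eqref{GF}. The equations $\dot r=Fr$ and $\dot y=Fy$ show that $r/y$ is constant, so $r=R(t,a)$. Being bounded, the characteristic exists for all $t<t_*$. Since $rF$ is $C^1$, distinct characteristics do not meet, and $R(t,\cdot)$ is increasing.

Suppose that $R(t,a)\to M<\infty$ as $a\to\infty$. The quantity $r^d(1-dG)=(r/y)^d$ is constant on characteristics, and it increases with $a$ by \eqref{mass}. Hence $G(t,M)<1/d$. The backward characteristic through $(t,M)$ is then bounded as well, and it reaches time $0$ at some point $a$. This gives $M=R(t,a)<M$, which is absurd.
\end{proof}

\begin{lem}\label{LC}
If the derivatives of $(\bV,\bE)$ are bounded at $t=0$, then $t_*>0$. If $t_*<\infty$, the solution blows up.
\end{lem}

\begin{proof}
The matrix $\nabla\bV$ has eigenvalues $F$ and $F+rF_r$, and similarly for $\nabla\bE$. So a bound on the derivatives at $t=0$ gives $|G_0|+|F_0|+a|G_0'|+a|F_0'|\le K$ for some $K$.

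Write $R=a\Lambda(t,G_0(a),F_0(a))$, where $\Lambda=\exp\int_0^tF\,dt'$ is computed on the solution of \eqref{GF} with the indicated initial point. The function $\Lambda$ is smooth near $\{0\}\times{\mathbb R}^2$ and equals $1$ at $t=0$. Hence there is $\delta(K)>0$ such that
\begin{equation*}
R_a=\Lambda+aG_0'\Lambda_G+aF_0'\Lambda_F\ge\tfrac12\qquad\text{for } 0\le t\le\delta(K),\ a\ge0 .
\end{equation*}
For these $t$ the map $R(t,\cdot)$ is a diffeomorphism of $[0,\infty)$. Composing the solutions of \eqref{GF} with its inverse, we obtain a smooth solution of \eqref{PDE}.

The same construction can be started at any time $t_0<t_*$. Therefore, if $t_*<\infty$, the bound $K$ fails at every time $t_0>t_*-\delta(K)$.
\end{proof}

\section{Proof of the main theorem}\label{S4}

1. Let $h$ be nonconstant. Since $h\ge0$ is continuous, it is positive and nonconstant on some open interval $I\subset(0,\infty)$. By Lemma \ref{LT}, the $C^1$ function $\tau(a)=T(h(a))$ is not constant on $I$. Fix $b\in I$ with $\tau'(b)\ne0$.

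For $a\in I$ and $k\in{\mathbb N}$ we have $R(t+k\tau(a),a)=R(t,a)$. Differentiating in $a$ and using the periodicity of $R_t$, we get
\begin{equation}\label{drift}
R_a(t+k\tau(b),b)=R_a(t,b)-k\,\tau'(b)\,R_t(t,b).
\end{equation}
The function $R(\cdot,b)$ is periodic and nonconstant, so we can choose $t\ge0$ with $\tau'(b)R_t(t,b)>0$. Then the right-hand side of \eqref{drift} is negative for large $k$. By Lemma \ref{LR}, $t_*\le t+k\tau(b)<\infty$, and by Lemma \ref{LC} the solution blows up.

\medskip

2. Let $h$ be constant. The energy $H$ is conserved on the characteristics, and they fill $[0,t_*)\times[0,\infty)$ by Lemma \ref{LR}. Hence $H(G,F)\equiv h$, and (i) is proved.

\medskip

3. Let $t_*=\infty$. By step 1, $h$ is constant. If $h=0$, the solution is zero. If $h>0$, all characteristics and the values of $(G,F)$ on them have the common period $T(h)$. So $G$ and $F$ are periodic in $t$.

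Suppose that the difference between the solution and an affine one tends to zero pointwise. Then $F(t,r)-F(t,1)\to0$ as $t\to\infty$, for each $r>0$. A periodic function with limit zero vanishes identically, so $F$ does not depend on $r$. The same holds for $G$, and the solution is affine. This proves (ii). \qed

\section{Simple waves}\label{SV}

We now show that the periodic solutions of Theorem \ref{MT}(ii) need not be affine.

\begin{prop}\label{Ex}
For every $d\ge2$ there is a global $C^\infty$ solution of \eqref{PDE} with positive density that is not affine and does not approach any affine solution. Thus assertion {\rm (B)} is false.
\end{prop}

\begin{proof}
Take a nonconstant solution $Y(t)$ of \eqref{osc} and a nonzero function $\varphi\in C_c^\infty((0,\infty))$ so small that
\begin{equation}\label{small}
\max_\rho|\rho\,\varphi'(\rho)|\cdot\max_t|\dot Y(t)/Y(t)|<1 .
\end{equation}
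Below, $Y$ and $\dot Y$ are evaluated at $t+\varphi(\rho)$. Put $X(t,\rho)=\rho Y$ for $\rho\ge0$. Then $X_\rho=Y+\rho\varphi'\dot Y>0$ and $X\ge\rho\min Y$, so $X(t,\cdot)$ is a diffeomorphism of $[0,\infty)$ for every $t$. Define
\begin{equation*}
G=\frac{1-Y^{-d}}d,\qquad F=\frac{\dot Y}Y\qquad\text{at } r=X(t,\rho).
\end{equation*}
For fixed $\rho$ these functions satisfy \eqref{GF}, and $X_t=FX$. Hence they form a global $C^\infty$ solution of \eqref{PDE}, with the same period as $Y$. Since $r^d(1-dG)=\rho^d$, formula \eqref{mass} gives $n=Y^{1-d}/X_\rho>0$.

The values of $\varphi$ fill an interval, so $(G,F)(0,\cdot)$ traces an arc of the orbit, and the solution is not affine. By the argument of step 3 in Sec.~\ref{S4}, it does not approach an affine solution.
\end{proof}

The condition $X_\rho>0$ corresponds to the criterion found in \cite{CS} for compactly supported densities.

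\begin{remark}
\rm In \cite{R}, assertion (B) is derived from an exponentially decaying solution of the system
\begin{equation*}
\dot p_1=-2Fp_1-p_2,\qquad \dot p_2=(1-dG)p_1-dFp_2 .
\end{equation*}
This is the linearization of \eqref{GF}, so it has the periodic solution $(\dot F,\dot G)$. Its trace $-(d+2)F$ has zero mean. Thus both Floquet multipliers equal $1$, and there are no exponentially decaying or growing solutions. The growth that causes blow-up is linear in time, as \eqref{drift} shows.
\end{remark}

\section{Behavior of density}\label{SD}

Finally, we locate a singularity when $h$ is not constant and $d\ne4$. Take $b$ from step 1 of Sec.~\ref{S4}. Since $R_a(0,\cdot)=1$, and $R_a(\cdot,b)$ becomes negative, there is a first time $t_b>0$ at which $R_a$ vanishes at some point $a_*\in[0,b]$. We have $a_*>0$, because $R_a(t,0)>0$ by \eqref{R}.

As in Lemma \ref{LC}, the characteristics define a smooth solution in the region $0\le t<t_b$, $0\le r\le R(t,b)$, whatever the behavior of the data at infinity. Differentiating $R^d(1-dG(t,R))=a^d(1-dG_0(a))$ in $a$ and using \eqref{mass}, we find
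\begin{equation*}
n(t,R(t,a))=\frac{n(0,a)}{R_a(t,a)}\left(\frac a{R(t,a)}\right)^{d-1}.
\end{equation*}
Therefore $n=1-\Div\bE\to+\infty$ along the characteristic issuing from $a_*$, as $t\to t_b$. In particular, $t_*\le t_b$.

\end{document}
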